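# Fractional-order resolvent problems with local boundary data: a proof by homotopy and differentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be an even, strongly elliptic pseudodifferential operator of order $2a$, $0<a<1$, with a $C^\tau$-symbol, and let $\Omega$ be a bounded $C^{1+\tau}$-domain. Grubb proved that the Dirichlet problem for $P-\lambda$, with the trace $(u/d^{a-1})|_{\partial\Omega}$ prescribed, obeys a Fredholm alternative in $L_q$-based spaces, governed by the $L_2$-realization. We give a shorter proof of the full statement, starting from the same regularity theorem of Abels and Grubb. A homotopy to $(1-\Delta)^a$ and a dimension count replace the variational theory of $P$ and the regularity theory of $P^*$. Functions with a $d^{a-1}$-singularity are written as derivatives of functions with a $d^a$-singularity, so that no separate operator calculus is needed for them.

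## 0. Introduction

The subject of this note is the problem

$$
Pu-\lambda u=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^n\setminus\Omega,\qquad \gamma_0^{a-1}u=\varphi\ \text{ on }\partial\Omega. \tag{0.1}
$$

Here $P$ is an $x$-dependent, possibly nonselfadjoint generalization of $(-\Delta)^a$, the function $d$ is comparable to the distance to $\partial\Omega$, and $\gamma_0^{a-1}u=\Gamma(a)(u/d^{a-1})|_{\partial\Omega}$. Let $P_{D,q}$ be the realization of $P$ in $L_q(\Omega)$ with homogeneous Dirichlet condition, and let $\Sigma$ be the spectrum of $P_{D,2}$. We prove the following results of Grubb [G23].

**1)** For $\tau>2a$ and $1<q<\infty$, the operator $P_{D,q}-\lambda$ is Fredholm of index zero, with kernel and cokernel independent of $q$. This is Theorem 2.3 below; cf. [G23, Th. 4.16 2°, 4.17, 4.18].

**2)** *The main theorem.* For $\tau>2a+1$ and $q<(1-a)^{-1}$, problem (0.1) is uniquely solvable in $H_q^{(a-1)(2a)}(\overline\Omega)$ if $\lambda\notin\Sigma$, and Fredholm solvable if $\lambda\in\Sigma$. This is Theorem 3.4, which also includes smoother data and, for $\lambda=0$, all $q$; cf. [G23, Th. 5.1, 5.4].

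**3)** The adjoint of $P_{D,q}$ is the $L_{q'}$-realization of $P^*$, and the kernels and cokernels lie in $d^aC^\alpha(\overline\Omega)$ with the exponents of [G23, Th. 4.17]. See Theorems 4.2 and 4.4. These supplements are not used for 1) and 2).

The one deep input, here as in [G23], is the earlier regularity theorem of Abels and Grubb [AG23a], quoted as Theorem 1.2. It makes no assertion about existence, cokernels or nonzero boundary data. No result of [G23] is used.

The proof differs from the original in two main ways.

First, [G23] obtains the case $q=2$ from a Gårding inequality for nonsmooth symbols. It then identifies the cokernel for $q<2$ through Marschall's theorem on nonsmooth adjoints, a regularity theory for $P^*$ and its eigenfunctions, and a duality theorem. (For $a\le\frac12$, the main theorem lies entirely in the range $q<2$.) Our proof of 1) and 2) needs none of these steps. The index vanishes by homotopy, and the cokernels for different $q$ coincide because they are nested and have the same dimension.

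Second, [G23] defines $P$ on the solution space of (0.1) by returning to the nonsmooth transmission calculus and repeating the coordinate change arguments of [AG23a] with $a-1$ in place of $a$. We deduce this mapping property from the *statement* of Theorem 1.2 and the product rule.

Several ingredients come from elsewhere. The bootstrap in $q$, the closed and dense range argument, the localization of the trace, and the subtraction of a lifting all occur in [G23]; they are proved again here. The method of continuity and the comparison of Fredholm operators on nested spaces are classical. Differentiating a Dirichlet solution to produce a $d^{a-1}$-singularity is familiar from the Pohozaev identity of Ros-Oton and Serra [RS14] and its use by Chan, Gómez-Castro and Vázquez [CGV21], who initiated the study of (0.1). The commutator $[P,\partial_j]$ appears in that connection in [G16]. For smooth symbols and domains, the Fredholm theory is in [G14, G15]. The later works [G22, AG23b] build on [G23], and we know of no other proof in the nonsmooth case.

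*Plan of the paper:* Section 1 fixes notation and states the quoted results. Sections 2 and 3 prove 1) and 2). Section 4 proves 3).

## 1. Preliminaries

### 1.1 Function spaces and operators

Throughout, $1<q<\infty$, $\frac1q+\frac1{q'}=1$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. We write $r^+$ for restriction to $\Omega$ (or $\mathbb R^n_+$) and $e^+$ for extension by zero. The Bessel-potential space $H^s_q=H_q^s(\mathbb R^n)$ gives rise to

$$
\overline H{}^s_q(\Omega)=r^+H^s_q,\qquad \dot H^s_q(\overline\Omega)=\{u\in H^s_q\mid \operatorname{supp}u\subset\overline\Omega\}.
$$

For our domains, $C_0^\infty(\Omega)$ is dense in $\dot H^s_q(\overline\Omega)$. The Besov space $B^s_{q,q}$ is denoted $B^s_q$.

A symbol belongs to $C^\tau S^m_{1,0}$ if $\|\partial_\xi^\alpha p(\cdot,\xi)\|_{C^\tau}\le C_\alpha\langle\xi\rangle^{m-|\alpha|}$ for all $\alpha$. In that case (see [AG23a, Sect. 2.2]),

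$$
\operatorname{Op}(p)\colon H_q^{s+m}\to H^s_q\quad\text{is bounded for }|s|<\tau. \tag{1.1}
$$

The symbol is *classical* if $p-\sum_{j<J}p_j\in C^\tau S^{m-J}_{1,0}$ for all $J$, with $p_j$ homogeneous of degree $m-j$ for $|\xi|\ge1$. It is then *even* if $p_j(x,-\xi)=(-1)^jp_j(x,\xi)$, and *strongly elliptic* if $\operatorname{Re}p_0(x,\xi)\ge c|\xi|^m$ with $c>0$, both for $|\xi|\ge 1$.

**Hypothesis 1.1.** *We have $0<a<1$ and $\tau>2a$. The set $\Omega\subset\mathbb R^n$ is a bounded $C^{1+\tau}$-domain, and $P=\operatorname{Op}(p)$ with $p\in C^\tau S^{2a}_{1,0}$ classical, even and strongly elliptic.*

### 1.2 $\mu$-transmission spaces

Let $\Xi_+^\mu=\operatorname{Op}((\langle\xi'\rangle+i\xi_n)^\mu)$. It maps $\dot H_q^s(\overline{\mathbb R}{}^n_+)$ isomorphically onto $\dot H_q^{s-\mu}(\overline{\mathbb R}{}^n_+)$. For $\mu>-1$ and $t>\mu-1/q'$ one sets [G15]

$$
H_q^{\mu(t)}(\overline{\mathbb R}{}^n_+)=\Xi_+^{-\mu}e^+\overline H{}_q^{t-\mu}(\mathbb R^n_+). \tag{1.2}
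$$

Cover $\partial\Omega$ by finitely many coordinate boxes $U_i$, $i\ge1$, in each of which $\Omega$ is given after a rigid motion by $x_n>\zeta_i(x')$, with $\zeta_i\in C^{1+\tau}$. Put $F_i(x)=(x',x_n-\zeta_i(x'))$. Choose $\varrho_0\in C_0^\infty(\Omega)$ and $\varrho_i\in C_0^\infty(U_i)$ with sum $1$ on $\overline\Omega$. For $t<1+\tau$, the Banach space $H_q^{\mu(t)}(\overline\Omega)$ is defined by localization, with norm

$$
\|\varrho_0u\|_{H^t_q}+\sum_{i\ge1}\|(\varrho_iu)\circ F_i^{-1}\|_{H_q^{\mu(t)}(\overline{\mathbb R}{}^n_+)};
$$

see [AG23a, Sect. 4] and [AG23b, Sect. 2.2]. We use the usual rules belonging to this construction. Smooth cutoff functions act boundedly, and for a function supported in a fixed compact subset of one chart, membership and norm can be read off in that chart. We fix $\chi_i\in C_0^\infty(F_i(U_i))$ equal to $1$ near $F_i(\operatorname{supp}\varrho_i)$.

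The spaces decrease as $t$ grows, and

$$
H_q^{\mu(t)}(\overline\Omega)\subset\dot H_q^\sigma(\overline\Omega)\quad\text{for }0\le\sigma\le t,\ \ \sigma<\mu+\tfrac1q. \tag{1.3}
$$

Indeed, $e^+\overline H{}_q^{t-\mu}\subset\dot H_q^{\sigma-\mu}$ for such $\sigma$, and the maps $F_i$ preserve $H_q^\sigma$.

Let $d\in C^{1+\tau}(\overline\Omega)$ be positive in $\Omega$, with $d=0$ and $\nabla d\ne0$ on $\partial\Omega$. If $\tau\ge1$, one may take $d=\operatorname{dist}(\cdot,\partial\Omega)$ near the boundary. Integration of $\partial_nd$ in the $x_n$-direction gives

$$
d=b_i\,(x_n-\zeta_i(x'))\ \text{ on }U_i\cap\overline\Omega,\qquad 0<b_i\in C^\tau. \tag{1.4}
$$

### 1.3 Quoted results

**Theorem 1.2** ([AG23a, Th. 1.1]). *Assume Hypothesis 1.1, and let $0\le s<\tau-2a$.*

1° *The map $r^+P\colon H_q^{a(s+2a)}(\overline\Omega)\to\overline H{}^s_q(\Omega)$ is bounded. This part does not require ellipticity.*

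2° *If $u\in\dot H^a_q(\overline\Omega)$ and $r^+Pu\in\overline H{}^s_q(\Omega)$, then $u\in H_q^{a(s+2a)}(\overline\Omega)$.*

**Proposition 1.3** (halfspace traces, [G15, Sect. 5]). *For $t>a-1/q'$, the map $u\mapsto\Gamma(a)(u/x_n^{a-1})|_{x_n=0}$ extends to a bounded operator*

$$
H_q^{(a-1)(t)}(\overline{\mathbb R}{}^n_+)\to B_q^{t-a+1/q'}(\mathbb R^{n-1}).
$$

*It has kernel $H_q^{a(t)}(\overline{\mathbb R}{}^n_+)$ and a bounded right inverse $K_+$.*

Call a bounded operator $T\colon X\to Y$ between Banach spaces *semi-Fredholm* if it has closed range and finite-dimensional kernel. Its index lies in $\mathbb Z\cup\{-\infty\}$. We use two textbook facts [H85, Sect. 19.1].

- **(F1)** If $\|u\|_X\le C(\|Tu\|_Y+\|u\|_Z)$, where $X$ is compactly embedded in $Z$, then $T$ is semi-Fredholm (Peetre's lemma).
- **(F2)** The index is constant along norm-continuous paths of semi-Fredholm operators, and it is unchanged by compact perturbations.

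## 2. Fredholm properties of the homogeneous Dirichlet problem

Hypothesis 1.1 is assumed from now on. We abbreviate

$$
A=r^+P,\qquad L_q=L_q(\Omega),\qquad V_q=\dot H^a_q(\overline\Omega),\qquad D_q=H_q^{a(2a)}(\overline\Omega).
$$

By Theorem 1.2,

$$
D_q=\{u\in V_q\mid Au\in L_q\}, \tag{2.1}
$$

and $P_{D,q}$ is the operator $A$ on this domain. Since $\Omega$ is bounded, the spaces $L_q$ and $V_q$, hence also $D_q$, decrease as $q$ grows.

By (1.3), $D_q\subset\dot H_q^{a+a/q}(\overline\Omega)$. The theorems of Rellich and Sobolev therefore give

$$
D_q\subset V_q\ \text{ compactly},\qquad D_q\subset V_{\kappa q},\quad \kappa=\frac n{n-a}>1. \tag{2.2}
$$

**Lemma 2.1.** *Let $\lambda\in\mathbb C$ and $1<q_0,q<\infty$. If $u\in V_{q_0}$ and $(A-\lambda)u\in L_q$, then $u\in D_q$.*

*Proof.* Put $q_j=\kappa^jq_0$. If $u\in V_{q_j}$ and $q_j\le q$, then $Au\in L_{q_j}$, so $u\in D_{q_j}\subset V_{q_{j+1}}$. After finitely many steps we have $u\in V_q$. Then $Au\in L_q$, and (2.1) applies. $\square$

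**Lemma 2.2.** *For every $\lambda\in\mathbb C$, the operator $A-\lambda\colon D_q\to L_q$ is semi-Fredholm.*

*Proof.* By (1.1), $A$ is continuous from $V_q$ to $\mathcal D'(\Omega)$. Hence (2.1) shows that $D_q$ is complete in the norm $\|(A-\lambda)u\|_{L_q}+\|u\|_{V_q}$. This norm is dominated by the norm of $D_q$, so the two are equivalent by the open mapping theorem. Now use (2.2) and (F1). $\square$

Define

$$
N_\lambda=\ker(P_{D,2}-\lambda),\qquad N'_{\bar\lambda}=\ker\big((P_{D,2})^*-\bar\lambda\big).
$$

Thus $N'_{\bar\lambda}$ is the orthogonal complement of $(A-\lambda)D_2$ in $L_2$.

**Theorem 2.3.** *Let $\lambda\in\mathbb C$ and $1<q<\infty$.*

1° *The spaces $N_\lambda$ and $N'_{\bar\lambda}$ have the same finite dimension, which is zero exactly when $\lambda\notin\Sigma$. Moreover, $N_\lambda\subset D_q$ and $N'_{\bar\lambda}\subset L_{q'}$. The operator $A-\lambda\colon D_q\to L_q$ has kernel $N_\lambda$, and its range consists of the $f\in L_q$ with*

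$$
\int_\Omega f\,\bar\psi\,dx=0\quad\text{for all }\psi\in N'_{\bar\lambda}. \tag{2.3}
$$

*In particular, the spectrum of $P_{D,q}$ is $\Sigma$.*

2° *Let $0\le s<\tau-2a$. If $\lambda\neq0$, assume also $s\le2a$ and $s<a+\frac1q$. Then the bounded operator $A-\lambda\colon H_q^{a(s+2a)}(\overline\Omega)\to\overline H{}^s_q(\Omega)$ likewise has kernel $N_\lambda$ and range determined by (2.3).*

*Proof. The model operator.* Let $T_0=r^+(1-\Delta)^a$. The symbol $\langle\xi\rangle^{2a}$ satisfies Hypothesis 1.1, so both lemmas apply to $T_0$. For $u\in V_2$ and $f\in L_2$, the equation $T_0u=f$ means

$$
(u,v)_{H^a_2}=\int_\Omega f\bar v\,dx\quad\text{for all }v\in V_2.
$$

By the Riesz representation theorem it has exactly one solution $u\in V_2$. Lemma 2.1 now shows that $T_0\colon D_q\to L_q$ is injective and that its range contains the dense subspace $L_\infty(\Omega)$. The range is closed by Lemma 2.2, so $T_0$ is bijective.

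*The index.* For $0\le\theta\le1$, the operator $P_\theta=(1-\theta)(1-\Delta)^a+\theta P$ satisfies Hypothesis 1.1. The space $D_q$ does not depend on $\theta$. By Lemma 2.2,

$$
T_\theta=r^+P_\theta-\theta\lambda=(1-\theta)T_0+\theta(A-\lambda)\colon D_q\to L_q
$$

is a norm-continuous path of semi-Fredholm operators. Hence $A-\lambda$ has index $0$, for every $q$.

*Kernel and cokernel.* By Lemma 2.1, the kernel of $A-\lambda$ in $D_q$ is $N_\lambda$ for every $q$. Let $M_q\subset L_{q'}$ be the annihilator of the closed subspace $(A-\lambda)D_q$ of $L_q$. Since the index is zero,

$$
\dim M_q=\dim N_\lambda<\infty\quad\text{for every }q.
$$

If $q_1<q_2$, then $D_{q_2}\subset D_{q_1}$ and $L_{q_1'}\subset L_{q_2'}$, so $M_{q_1}\subset M_{q_2}$. Having the same finite dimension, these spaces are equal. Thus $M_q=M_2=N'_{\bar\lambda}$, which proves 1°.

*Smoother data.* Under the conditions in 2°, multiplication by $\lambda$ is bounded from $D_q$ to $\overline H{}^s_q(\Omega)$, by (1.3). So if $u\in D_q$ and $(A-\lambda)u\in\overline H{}^s_q(\Omega)$, then $Au\in\overline H{}^s_q(\Omega)$, and Theorem 1.2 gives $u\in H_q^{a(s+2a)}(\overline\Omega)$. Hence 2° follows from 1°. $\square$

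## 3. Solvability of the nonhomogeneous Dirichlet problem

In this section,

$$
\tau>2a+1,\qquad 0\le s<\tau-2a-1,\qquad t=s+2a. \tag{3.1}
$$

### 3.1 Mapping properties

**Lemma 3.1.** *Every $u\in H_q^{(a-1)(t)}(\overline\Omega)$ can be written as*

$$
u=u_0+\sum_{j=1}^n\partial_ju_j,\qquad u_0\in H_q^{a(t)}(\overline\Omega),\quad u_1,\dots,u_n\in H_q^{a(t+1)}(\overline\Omega), \tag{3.2}
$$

*where the maps $u\mapsto u_j$ are linear and bounded.*

*Proof.* The interior piece $\varrho_0u$ is included in $u_0$. For $i\ge1$, let $w=(\varrho_iu)\circ F_i^{-1}$ and $v=\Xi_+^{-1}w$. By the definition (1.2), $v\in H_q^{a(t+1)}(\overline{\mathbb R}{}^n_+)$.

The tangential operator $\langle D'\rangle=\Xi_+^1-\partial_n$ is bounded from $H_q^{\sigma+1}$ to $H_q^\sigma$ for all $\sigma$, and it commutes with $r^+$, $e^+$ and $\Xi_+^{-a}$. Hence $\langle D'\rangle v\in H_q^{a(t)}(\overline{\mathbb R}{}^n_+)$. Since $w=\chi_iw=\chi_i\Xi_+^1v$, we have

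$$
w=\partial_n(\chi_iv)+\big(\chi_i\langle D'\rangle v-(\partial_n\chi_i)v\big).
$$

Here $\chi_iv$ is in $H_q^{a(t+1)}$, the last bracket is in $H_q^{a(t)}$, and both are supported in $\operatorname{supp}\chi_i$.

Composition with the shear $F_i$ commutes with $\partial_n$. When the rigid motion is undone, $\partial_n$ becomes a linear combination of $\partial_1,\dots,\partial_n$ with constant coefficients. Summation over $i$ gives (3.2), and each step is linear and bounded. $\square$

**Proposition 3.2.** *The map $A\colon H_q^{(a-1)(t)}(\overline\Omega)\to\overline H{}^s_q(\Omega)$ is bounded.*

*Proof.* Let $P^{(j)}=\operatorname{Op}(\partial_{x_j}p)$. Its symbol is classical and even, and lies in $C^{\tau-1}S^{2a}_{1,0}$. The product rule gives $P\partial_j=\partial_jP-P^{(j)}$ on Schwartz functions. Since $a+1<\tau$, all three terms are bounded from $H^a_q$ to $H_q^{-a-1}$ by (1.1), so the identity holds on $H^a_q$. Applied to (3.2), it gives

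$$
Au=Au_0+\sum_{j=1}^n\big(\partial_jAu_j-r^+P^{(j)}u_j\big).
$$

Theorem 1.2 1° bounds each term:

- $Au_0\in\overline H{}^s_q(\Omega)$, since $s<\tau-2a$;
- $Au_j\in\overline H{}^{s+1}_q(\Omega)$, since $s+1<\tau-2a$;
- $r^+P^{(j)}u_j\in\overline H{}^s_q(\Omega)$, since $s<(\tau-1)-2a$. $\square$

**Lemma 3.3.** *The trace*

$$
\gamma_0^{a-1}\colon H_q^{(a-1)(t)}(\overline\Omega)\to B_q^{s+a+1/q'}(\partial\Omega)
$$

*is bounded, has kernel $H_q^{a(t)}(\overline\Omega)$, and has a bounded right inverse $K$.*

*Proof.* By (1.4), in the $i$-th chart $\gamma_0^{a-1}$ is the halfspace trace multiplied by $b_i^{1-a}$. This factor and its reciprocal are $C^\tau$. They are therefore local multipliers of $B_q^{s+a+1/q'}$, as $0<s+a+1/q'<\tau$.

Since $\gamma_0^{a-1}(\varrho_iu)=\varrho_i\gamma_0^{a-1}u$, the boundedness and the description of the kernel follow from Proposition 1.3, applied to each $(\varrho_iu)\circ F_i^{-1}$. Regarding functions on $\partial\Omega\cap U_i$ as functions of $x'$, set

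$$
K\varphi=\sum_{i\ge1}\big[\chi_iK_+(b_i^{a-1}\varrho_i\varphi)\big]\circ F_i.
$$

This operator is bounded, and $\gamma_0^{a-1}K\varphi=\sum_{i\ge1}\varrho_i\varphi=\varphi$. $\square$

### 3.2 The main theorem

**Theorem 3.4.** *Assume Hypothesis 1.1 and (3.1), and let $\lambda\in\mathbb C$. If $\lambda\ne0$, assume also $s<a-1/q'$; for $s=0$ this is the condition $q<(1-a)^{-1}$. Consider (0.1) with*

$$
f\in\overline H{}^s_q(\Omega),\qquad \varphi\in B_q^{s+a+1/q'}(\partial\Omega),\qquad u\in H_q^{(a-1)(s+2a)}(\overline\Omega).
$$

*Put $f'=f-(r^+P-\lambda)K\varphi$, where $K$ is any bounded right inverse of $\gamma_0^{a-1}$.*

1° *If $\lambda\notin\Sigma$, there is exactly one solution. It depends continuously on $(f,\varphi)$ and is given by*

$$
u=K\varphi+(P_{D,q}-\lambda)^{-1}f'.
$$

2° *If $\lambda\in\Sigma$, a solution exists if and only if $f'$ satisfies (2.3), and it is unique modulo $N_\lambda$. The admissible data form a closed subspace of codimension $\dim N_\lambda$. The solution chosen in a fixed closed complement of $N_\lambda$ depends continuously on these data.*

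*Proof.* If $\lambda\ne0$, then (1.3) with $\mu=a-1$ gives $H_q^{(a-1)(t)}(\overline\Omega)\subset\dot H^s_q(\overline\Omega)$. Together with Proposition 3.2, this shows in all cases that $A-\lambda$ is bounded from $H_q^{(a-1)(t)}(\overline\Omega)$ to $\overline H{}^s_q(\Omega)$. Thus $(f,\varphi)\mapsto f'$ is a bounded surjection onto $\overline H{}^s_q(\Omega)$.

By Lemma 3.3, $u$ solves (0.1) if and only if $w=u-K\varphi$ lies in $H_q^{a(t)}(\overline\Omega)$ and satisfies $(A-\lambda)w=f'$. Theorem 2.3 2° applies to this equation, since $s<a$ when $\lambda\neq0$. It gives the assertions on existence, uniqueness and codimension. Continuity follows from the open mapping theorem. $\square$

## 4. The adjoint operator and the eigenfunctions

The proof of the main theorem is complete. We now recover the further information that [G23] gives on $\Sigma$, $N_\lambda$ and $N'_{\bar\lambda}$.

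### 4.1 The adjoint realization

Let $P^*$ be the formal adjoint of $P$ on $\mathbb R^n$, and put $\overline P=\operatorname{Op}(\bar p)$. The operator $\overline P$ satisfies Hypothesis 1.1.

We use the standard symbol smoothing [T91, Sect. 1.3 and 2.1]. For $0<\delta<1$ one can write $p=p^\sharp+p^\flat$ with

$$
p^\sharp\in S^{2a}_{1,\delta},\qquad \nabla_xp^\sharp\in S_{1,\delta}^{2a+\delta(1-\tau)_+},\qquad p^\flat\in C^\tau S_{1,\delta}^{2a-\delta\tau}.
$$

Moreover, operators with symbols in $C^\tau S^0_{1,\delta}$ are bounded on $H^\sigma_q$ for $-(1-\delta)\tau<\sigma<\tau$.

**Lemma 4.1.** *Let $m=\max\{2a-1,0\}$, so that $m<a$.*

1° *The operator $R=P^*-\overline P$ is bounded from $H_q^{s+m}$ to $H^s_q$ for $0\le s<\tau-2a$.*

2° *The set $\Sigma$ is discrete and lies in a halfplane $\operatorname{Re}\lambda\ge-\beta$.*

*Proof.* Take $\delta=2a/\tau$, so that $p^\flat$ has order $0$. Then $\operatorname{Op}(p^\flat)$ and $\operatorname{Op}(\overline{p^\flat})$ are bounded on $H_q^\sigma$ for $|\sigma|<\tau-2a$ and all $q$. By duality, so is $\operatorname{Op}(p^\flat)^*$.

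By the smooth calculus [T91, Ch. 0], the symbol of $\operatorname{Op}(p^\sharp)^*-\operatorname{Op}(\overline{p^\sharp})$ has the expansion $\sum_{|\alpha|\ge1}\frac1{\alpha!}\partial_\xi^\alpha D_x^\alpha\overline{p^\sharp}$. Its order is at most $2a-1+\delta(1-\tau)_+$. This number is $2a-1$ if $\tau\ge1$, and $\delta-1<0$ if $\tau<1$. So the symbol lies in $S^m_{1,\delta}$, and 1° follows.

Since $p^\flat$ is bounded, $\operatorname{Re}p^\sharp\ge\frac c2|\xi|^{2a}$ for large $|\xi|$. The classical Gårding inequality for $\operatorname{Op}(p^\sharp)$ [T91, Ch. 0] and the $L_2$-boundedness of $\operatorname{Op}(p^\flat)$ give $\operatorname{Re}\langle Pu,u\rangle\ge-\beta\|u\|^2_{L_2}$ on $V_2$. Hence $N_\lambda=\{0\}$, that is $\lambda\notin\Sigma$, for $\operatorname{Re}\lambda<-\beta$. The resolvent is compact by (2.2), so $\Sigma$ is discrete. $\square$

**Theorem 4.2.** *For all $q$, one has $\{v\in V_q\mid r^+P^*v\in L_q\}=D_q$. Let $P^*_{D,q}$ denote $r^+P^*$ on this domain. Then $\ker(P^*_{D,q}-\bar\lambda)=N'_{\bar\lambda}$ for all $\lambda$, and the adjoint of $P_{D,q}$ is $P^*_{D,q'}$.*

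*Proof.* By Lemma 4.1, $r^+R\colon V_q\to L_q$ is bounded. The first assertion is therefore (2.1) for $\overline P$. By (2.2), the operator

$$
S=r^+P^*-\bar\lambda\colon D_{q'}\to L_{q'}
$$

is a compact perturbation of $r^+\overline P$, so it has index $0$ by Theorem 2.3. The density of $C_0^\infty(\Omega)$ in $V_q$ and $V_{q'}$ gives

$$
\int_\Omega(A-\lambda)u\;\bar v\,dx=\int_\Omega u\,\overline{Sv}\,dx,\qquad u\in D_q,\ v\in D_{q'}. \tag{4.1}
$$

Thus $N_\lambda$ annihilates the range of $S$, and $\ker S\subset N'_{\bar\lambda}$. Consequently,

$$
\dim N_\lambda\le\operatorname{codim}S(D_{q'})=\dim\ker S\le\dim N'_{\bar\lambda}=\dim N_\lambda,
$$

and $\ker S=N'_{\bar\lambda}$.

Finally, choose $\lambda\notin\Sigma$. By (4.1), the surjective operator $S$ is a restriction of the injective operator $(P_{D,q}-\lambda)^*$. Hence they are equal. $\square$

### 4.2 Hölder regularity of the eigenfunctions

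In the next lemma, one integral formula takes the place of the case analysis in [G23, App. A.2].

**Lemma 4.3.** *Let $2a\le t<\tau$. If $u\in H_q^{a(t)}(\overline\Omega)$ for all $q$, then $u/d^a\in C^\alpha(\overline\Omega)$ for $0<\alpha<t-a$.*

*Proof.* In the interior this is Sobolev's embedding. At the boundary, (1.4) reduces it to the halfspace. Choose $q$ with $t-a-n/q>\alpha$ and $t-a-1/q\notin\mathbb Z$. By [G15, Th. 5.4],

$$
H_q^{a(t)}(\overline{\mathbb R}{}^n_+)\subset\dot H^t_q(\overline{\mathbb R}{}^n_+)+e^+x_n^a\overline H{}_q^{t-a}(\mathbb R^n_+).
$$

The second summand is contained in $x_n^aC^\alpha$.

For $w$ in the first summand, put $g=(1+\partial_n)^aw$. The operator $(1+\partial_n)^a$ preserves support in $\overline{\mathbb R}{}^n_+$, and $(1+i\xi_n)^a\langle\xi\rangle^{-a}$ is a Marcinkiewicz multiplier. Hence $g\in\dot H_q^{t-a}(\overline{\mathbb R}{}^n_+)\subset C^\alpha(\mathbb R^n)$. The inverse operator is convolution in $x_n$ with $y_+^{a-1}e^{-y}/\Gamma(a)$. Substituting $y=\theta x_n$, we find for $x_n>0$ that

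$$
\frac{w(x)}{x_n^a}=\frac1{\Gamma(a)}\int_0^1\theta^{a-1}e^{-\theta x_n}\,g\big(x',(1-\theta)x_n\big)\,d\theta.
$$

The integrand has $C^\alpha(\overline{\mathbb R}{}^n_+)$-norm at most $C\theta^{a-1}$, which is integrable. $\square$

**Theorem 4.4.** *For $\alpha>0$ and $\lambda\in\mathbb C$,*

$$
\begin{aligned}
N_0&\subset d^aC^\alpha(\overline\Omega)&&\text{if }\alpha<\tau-a,\\
N_\lambda&\subset d^aC^\alpha(\overline\Omega)&&\text{if }\alpha<\min\{2a,\tau-a\},\\
N'_{\bar\lambda}&\subset d^aC^\alpha(\overline\Omega)&&\text{if }\alpha<\min\{2a,1,\tau-a\}.
\end{aligned}
$$

*In particular, all these functions, extended by zero, lie in $C^a(\mathbb R^n)$.*

*Proof.* By Theorems 2.3 and 4.2, the three spaces are contained in $V_q$ for all $q$. Let $0\le s<\tau-2a$.

For $u\in N_\lambda$, we have $Au=\lambda u\in\overline H{}^s_q(\Omega)$ if $\lambda=0$ or $s\le a$. For $\psi\in N'_{\bar\lambda}$, Lemma 4.1 gives

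$$
r^+\overline P\psi=\bar\lambda\psi-r^+R\psi\in\overline H{}^s_q(\Omega)\quad\text{if }s\le a-m=\min\{a,1-a\}.
$$

In each case Theorem 1.2 places the function in $H_q^{a(s+2a)}(\overline\Omega)$ for all $q$, and Lemma 4.3 applies with any $\alpha<s+a$. The last assertion follows because all three bounds on $\alpha$ exceed $a$. $\square$
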